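\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\title{Short Proofs of Non-detectability and Tracking\\
for a Rigid Solid in a Perfect Fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A rigid solid moves in a planar potential flow which is at rest at infinity.
Conca, Malik and Munnier showed that, for every $n$, a suitable solid produces
the same potential from $n$ different positions. We give a short proof of this
theorem in which the solid is obtained from one monotonicity inequality, with
no parameter to adjust.

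We also reprove their tracking theorem. The velocity of the solid is a fixed
linear combination of three values of the stream function. This observation
replaces the conformal mapping and the asymptotic expansions of the original
argument, and it requires no regularity of the boundary.
\end{abstract}

\section{Introduction}
\subsection{History}
How much does a flow reveal about the body that stirs it? For an obstacle held
fixed in a viscous fluid, identification results can be found in \cite{ACFKO}.
The question for a moving body was raised in \cite{CCOR}, where one boundary
measurement is shown to determine the position and the translational velocity
of a disk in a perfect fluid. A body moving in a Stokes fluid is studied in
\cite{CST}.

Solids of general shape in a perfect fluid were considered by Conca, Malik and
Munnier \cite{CMM}. Their main theorem says that the result for the disk does
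not extend: a single potential may come from arbitrarily many positions of one
solid. They also proved that the ambiguity disappears when the initial position
is known and the flow is observed over a time interval. We know of no later
proof of either result, and our purpose is to simplify both.

\subsection{Problem settings}
\subsubsection*{Domains and positions}
The plane is identified with $\mathbf C$, and the gradient of a real function
$g$ is the complex number $\nabla g:=\partial_1g+i\partial_2g$. A {\it shape}
is a compact connected set $\mathcal S_0$ with more than one point and with
connected complement. Rough and one-dimensional solids are thus allowed, as
they are in \cite{CMM}. A displacement $\mathbf p(z)=e^{i\alpha}z+r$ carries
the shape to $\mathcal S:=\mathbf p(\mathcal S_0)$, and the fluid fills
$\mathcal F:=\mathbf C\setminus\mathcal S$. Two displacements define the same
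{\it position} when they give the same set $\mathcal S$.

\subsubsection*{Rigid velocity}
A {\it velocity} is a vector field $v(z)=i\omega z+w$, identified with the pair
$(\omega,w)\in\mathbf R\times\mathbf C$. It can be written as
$$v=i\nabla q_v,\qquad q_v(z):=\frac{\omega}{2}|z|^2-\Im(\bar wz).$$
\begin{defn}[Configurations]
A configuration $(\mathbf p,v)$ consists of a position and a velocity.
\end{defn}

\subsubsection*{Fluid dynamics}
The {\it potential} of a configuration is the function $\xi=\varphi+i\psi$,
holomorphic in $\mathcal F$ and vanishing at infinity, for which the fluid
velocity $u:=\overline{\xi'}=-i\nabla\psi$ satisfies the slip condition: $v-u$
is tangent to $\partial\mathcal S$. Its imaginary part $\psi$ is the stream
function. When the boundary is not smooth, the slip condition is understood in
the integrated form \eqref{dirichlet} below, following \cite[Section~3]{CMM}.

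\subsubsection*{Measurements}
The datum is the germ of $\xi$ at infinity or, equivalently, its Laurent
series. Accordingly, two potentials are regarded as the same when they agree
outside a large disk.

\subsection{Main results}
The main result is the non-detectability theorem of \cite{CMM}. Its statement
below records that the potential is not zero, that the solid is smooth and that
the velocities differ. This excludes trivial examples, such as a solid at rest.
\begin{theorem}[Non-detectability]
\label{theo:main}
Let $n\geq2$. There is a shape $\mathcal S_0$, bounded by a real-analytic
Jordan curve, which has $n$ configurations with pairwise distinct positions,
pairwise distinct velocities and the same potential $\xi(z)=i/z^n$.
\end{theorem}
Taking for the boundary a streamline of the relative motion is a classical
device \cite[Arts.~71--72]{Lamb}. The potential $i/z^n$, and the idea of
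rotating about a point other than its pole, come from \cite[Section~2]{CMM}.
What we simplify is the construction of the solid. In \cite{CMM}, one estimate
shows that a level set is locally a smooth curve and a second one traps it in
an annulus, after five constants $\omega,\varepsilon,\delta,\delta',\lambda$
have been chosen. The reader is left to check that the result is a single
Jordan curve and that its $n$ copies are distinct. Here one inequality along
rays gives existence, smoothness and the Jordan property together, and
distinctness follows by a subtraction.

We turn to the positive results. Call a shape {\it exceptional} if it is a
disk, a circular arc or a segment.
\begin{prop}
\label{prop:velocity}
If the shape is not exceptional, then the position and the potential determine
the velocity.
\end{prop}
A {\it motion} is a family $\mathbf p_t(z)=e^{i\alpha(t)}z+r(t)$ with $\alpha$
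and $r$ of class $C^1$ on $[0,T]$. Its velocity at time $t$ is
$v_t(z)=i\alpha'(t)(z-r(t))+r'(t)$.
\begin{theorem}[Tracking]
\label{theo:tracking}
Suppose that two motions of a non-exceptional shape start from the same
position and have the same potential at every $t\in[0,T]$. Then they have the
same configuration at every $t\in[0,T]$. For a disk, the same conclusion holds
for the position and for the velocity of the center.
\end{theorem}
The introduction of \cite{CMM} announces these two results for all solids, but
the proofs given there leave out the exceptional shapes. This is unavoidable,
since such shapes can move without disturbing the fluid
(Proposition~\ref{prop:stealth}).

As in \cite{CMM}, tracking is reduced to uniqueness for a differential
equation. That paper reaches the equation by mapping $\mathcal F$ conformally,
computing all the Laurent coefficients of $\xi$ as convolution sums, and
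inverting a Pascal matrix. We need only the maximum principle and linear
algebra in dimension three.

\subsection{Outline of the paper}
Section~\ref{sec:examples} contains the whole proof of
Theorem~\ref{theo:main}. Two elementary properties of the potential are
recorded in Section~\ref{sec:potential}. Motions with zero potential are listed
in Section~\ref{sec:stealth}, which yields Proposition~\ref{prop:velocity}.
Theorem~\ref{theo:tracking} is proved in Section~\ref{sec:tracking}, and
Section~\ref{sec:conclusion} concludes.

\section{Examples of Non-detectable Solids}
\label{sec:examples}
\subsubsection*{Expression of the stream function}
We have $v-u=i\nabla(q_v+\psi)$. This field is tangent to a smooth curve
exactly when $q_v+\psi$ is constant along the curve. The slip condition
therefore reads
\begin{equation}
\label{dirichlet}
q_v+\psi\ \text{ is constant on }\partial\mathcal S.
\end{equation}
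For a rough boundary, \eqref{dirichlet} is the definition, $\psi$ being
required to extend continuously to $\partial\mathcal S$.\footnote{The condition
is printed in \cite{CMM} with the opposite sign for $q_v$. This amounts to
reversing all velocities and affects none of the statements.}

\subsubsection*{Proof of Theorem~\ref{theo:main}}
Let $\xi(z)=i/z^n$, so that $\psi(z)=\Re(z^{-n})$. For each of the $n$ roots of
$s^n=1$, set
$$v_s(z):=i(z-s),\qquad g_s(z):=\tfrac12|z-s|^2+\Re(z^{-n}).$$
The velocities $v_s$ are distinct, and $g_s=q_{v_s}+\psi$ up to a constant.

On the circle $|z|=2$ we have $g_s\leq\frac92+\frac14<5$. Along any ray
$z=\rho e^{i\theta}$, $\rho\geq2$,
\begin{equation}
\label{monotone}
\partial_\rho g_s=\rho-\Re(\bar se^{i\theta})-\frac{n\cos n\theta}{\rho^{n+1}}
\geq2-1-\frac{n}{2^{n+1}}\geq\frac34.
\end{equation}
Hence $g_s$ takes the value $5$ at exactly one point
$\rho_s(\theta)e^{i\theta}$ of this ray, and $\rho_s$ is real-analytic by the
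implicit function theorem. The solid
$$\mathcal S^s:=\{\rho e^{i\theta}\,:\,0\leq\rho\leq\rho_s(\theta)\}$$
contains the pole of $\xi$ in its interior, and $g_s=5$ on its boundary. By
\eqref{dirichlet}, $\xi$ is the potential of $\mathcal S^s$ moving with
velocity $v_s$.

Since $g_s(sz)=g_1(z)$, we have $\mathcal S^s=s\,\mathcal S^1$. These solids
are thus positions of the single shape $\mathcal S_0:=\mathcal S^1$. If
$\mathcal S^s=\mathcal S^{s'}$ with $s\neq s'$, then $g_s-g_{s'}=0$ on the
common boundary, that is, $|z-s|=|z-s'|$. A Jordan curve would then lie on a
line, which is impossible. \qed

\begin{remark}
If corners are accepted, there is a closed-form example with two positions.
The identity
$$\tfrac12|z-1|^2+\Re(1/z)-1=\frac{(|z|^2-1)(|z-1|^2-1)}{2|z|^2}$$
shows that the union of the unit disks centered at $0$ and $1$, with velocity
$i(z-1)$, has the potential $i/z$. Replacing $z$ by $-z$ in the identity shows
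that the union of the unit disks centered at $0$ and $-1$, with velocity
$-i(z+1)$, has the same potential.
\end{remark}

\section{The Complex Potential}
\label{sec:potential}
No formula for $\xi$ will be needed. Condition \eqref{dirichlet} is linear in
the pair $(v,\xi)$, and it has the following two consequences.
\begin{lemma}
\label{lem:potential}
Let $\xi$ be a potential for the solid $\mathcal S=\mathbf p(\mathcal S_0)$
with velocity $v$, where $\mathbf p(z)=e^{i\alpha}z+r$.
\begin{enumerate}
\item[(i)] In $\mathcal F$ we have
$|\psi|\leq\max_{\partial\mathcal S}q_v-\min_{\partial\mathcal S}q_v$. In
particular, a configuration has at most one potential.
\item[(ii)] The function $\xi\circ\mathbf p$ is the potential of
$\mathcal S_0$ with velocity $e^{-i\alpha}v\circ\mathbf p$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $\psi$ is harmonic in $\mathcal F\cup\{\infty\}$. By the maximum
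principle all its values, including $\psi(\infty)=0$, lie between its extreme
values on $\partial\mathcal S$. By \eqref{dirichlet}, these extreme values
differ by $\max_{\partial\mathcal S}q_v-\min_{\partial\mathcal S}q_v$, which
gives the bound. The difference of two potentials of one configuration is a
potential for $v=0$, so it vanishes. For (ii), compose \eqref{dirichlet} with
$\mathbf p$ and note that
$i\nabla(q_v\circ\mathbf p)=e^{-i\alpha}v\circ\mathbf p$.
\end{proof}

\section{Stealth Rigid Solids}
\label{sec:stealth}
In the terminology of \cite{CMM}, a configuration is {\it stealth} when
$v\neq0$ and $\xi=0$. The next statement is the theorem of
\cite[Section~4]{CMM}. For smooth shapes it expresses the well-known linear
independence of the Kirchhoff potentials of a solid other than a disk, see
\cite[Section~2.2]{Sueur}.
\begin{prop}
\label{prop:stealth}
The stealth configurations are those of a disk spinning about its center, of an
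arc sliding along its circle, and of a segment sliding along its line.
\end{prop}
\begin{proof}
Let $v\neq0$. By \eqref{dirichlet}, $\xi=0$ is the potential if and only if
$\partial\mathcal S$ lies in a level set $L$ of $q_v$. This holds in the three
cases listed.

Conversely, suppose that $\partial\mathcal S\subset L$. Then $L$ is a circle
about the center of rotation if $\omega\neq0$, and a line parallel to $w$ if
$\omega=0$. A component of $\mathbf C\setminus L$ does not meet
$\partial\mathcal S$, so it lies either in $\mathcal S$ or in $\mathcal F$, and
the unbounded components lie in $\mathcal F$. Hence either $\mathcal S$ is the
disk bounded by $L$, or $\mathcal S\subset L$. In the second case $\mathcal S$
is an arc or a segment, because it is compact and connected and has connected
complement.
\end{proof}
Proposition~\ref{prop:velocity} follows at once. If two velocities give the
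same potential in the same position, their difference has potential $0$. For a
non-exceptional shape this difference must vanish.

\section{Tracking}
\label{sec:tracking}
We first show that the velocity can be read at three distant points.
\begin{lemma}
\label{lem:three}
Let $\mathcal S_0$ be a non-exceptional shape contained in $\{|z|<R\}$. There
are points $a_1,a_2,a_3$ with $|a_k|>R$, and pairs
$(\omega_k,w_k)\in\mathbf R\times\mathbf C$, with the following property.
Whenever $\psi$ is the stream function of $\mathcal S_0$ with velocity
$(\omega,w)$,
$$(\omega,w)=\sum_{k=1}^3\psi(a_k)\,(\omega_k,w_k).$$
\end{lemma}
\begin{proof}
Let $E$ be the real vector space of pairs $(v,\xi)$ such that $\xi$ is the
potential of $\mathcal S_0$ with velocity $v$. By
Lemma~\ref{lem:potential}(i), the map $(v,\xi)\mapsto v$ is injective, so
$\dim E\leq3$. Consider the linear forms $\ell_a(v,\xi):=\Im\,\xi(a)$ for
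$|a|>R$. If they all vanish at $(v,\xi)$, then $\xi=0$ by analytic
continuation, and $v=0$ by Proposition~\ref{prop:stealth}. These forms
therefore span the dual of $E$, and three of them already do. Each real
coordinate of $v$ is a linear combination of these three.
\end{proof}

\subsubsection*{Proof of Theorem~\ref{theo:tracking}}
Let $\mathbf p_t$ and $\tilde{\mathbf p}_t$ be the two motions, with parameters
$(\alpha,r)$ and $(\tilde\alpha,\tilde r)$. The displacement
$\sigma:=\tilde{\mathbf p}_0^{-1}\circ\mathbf p_0$ preserves $\mathcal S_0$,
and replacing $\tilde{\mathbf p}_t$ by $\tilde{\mathbf p}_t\circ\sigma$ changes
neither positions nor velocities. We may thus assume that
$(\alpha,r)=(\tilde\alpha,\tilde r)$ at $t=0$.

Fix $R$ such that $\mathcal S_0$, $r([0,T])$ and $\tilde r([0,T])$ all lie in
$\{|z|<R\}$. Both solids stay in $\{|z|<2R\}$, so the two motions have a common
stream function $\psi_t$ on $\{|z|>2R\}$. By Lemma~\ref{lem:potential}(i),
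$\psi_t$ is bounded there uniformly in $t$. Since $\psi_t$ is harmonic,
$\nabla\psi_t$ is then bounded on $\{|z|>3R\}$ uniformly in $t$.

Apply Lemma~\ref{lem:three} with $4R$ in place of $R$. By
Lemma~\ref{lem:potential}(ii), $\psi_t\circ\mathbf p_t$ is, on $\{|z|>4R\}$,
the stream function of $\mathcal S_0$ with velocity
$(\alpha',e^{-i\alpha}r')$. Hence
\begin{equation}
\label{ode}
\alpha'=\sum_{k=1}^3\psi_t(e^{i\alpha}a_k+r)\,\omega_k,\qquad
r'=e^{i\alpha}\sum_{k=1}^3\psi_t(e^{i\alpha}a_k+r)\,w_k,
\end{equation}
and $(\tilde\alpha,\tilde r)$ solves the same system. When $|r|<R$, the points
$e^{i\alpha}a_k+r$ lie in $\{|z|>3R\}$. The right-hand sides of \eqref{ode} are
therefore Lipschitz in $(\alpha,r)$ on the convex set
$\mathbf R\times\{|r|<R\}$, uniformly in $t$. Gr\"onwall's lemma gives
$(\alpha,r)=(\tilde\alpha,\tilde r)$ on $[0,T]$, so the positions and the
velocities agree.

Finally, consider a disk of radius $b$ and center $c(t)$. The function
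$\xi_t(z)=-b^2c'(t)/(z-c(t))$ satisfies \eqref{dirichlet}, whatever the angular
velocity. Thus $c'(t)=-b^{-2}\lim_{z\to\infty}z\,\xi_t(z)$, and $c(t)$ is
obtained from $c(0)$ by integration. \qed

\section{Conclusion}
\label{sec:conclusion}
Both theorems follow from the boundary condition \eqref{dirichlet}. For a given
potential it is an equation for the boundary, which \eqref{monotone} solves ray
by ray. For a given boundary it is a linear problem with three parameters,
which three point values determine. These arguments do not decide which shapes
can be detected from a measurement at a single instant, the question raised at
the end of \cite{CMM}.

\begin{thebibliography}{9}

\bibitem{ACFKO}
C.~Alvarez, C.~Conca, L.~Friz, O.~Kavian, and J.~H. Ortega.
\newblock Identification of immersed obstacles via boundary measurements.
\newblock {\em Inverse Problems}, 21(5):1531--1552, 2005.

\bibitem{CCOR}
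C.~Conca, P.~Cumsille, J.~Ortega, and L.~Rosier.
\newblock On the detection of a moving obstacle in an ideal fluid by a boundary
measurement.
\newblock {\em Inverse Problems}, 24(4):045001, 2008.

\bibitem{CMM}
C.~Conca, M.~Malik, and A.~Munnier.
\newblock Detection of a moving rigid solid in a perfect fluid.
\newblock arXiv:1007.0234; {\em Inverse Problems}, 26:095010, 2010.
\newblock Our references are to the arXiv version.

\bibitem{CST}
C.~Conca, E.~L. Schwindt, and T.~Takahashi.
\newblock On the identifiability of a rigid body moving in a stationary viscous
fluid.
\newblock {\em Inverse Problems}, 28(1):015005, 2012.

\bibitem{Lamb}
H.~Lamb.
\newblock {\em Hydrodynamics}.
\newblock Cambridge University Press, 6th edition, 1932.

\bibitem{Sueur}
F.~Sueur.
\newblock Motion of a particle immersed in a two dimensional incompressible
perfect fluid and point vortex dynamics.
\newblock arXiv:1702.06288, 2017.

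\end{thebibliography}
\end{document}
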